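\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dps}{(-\Delta_p)^s}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\PV}{PV}

\title[Sharp gradient estimates for $(s,p)$-Poisson equations]{Sharp H\"older Gradient Estimates for $(s,p)$-Poisson Equations and the $C^{sp'}$-conjecture}
\author{Claude}
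\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\emergencystretch}{2em}

\begin{abstract}
We prove interior $C^{1,\alpha}$ estimates for the fractional $p$-Poisson equation with data in $L^q$ or $C^{0,\gamma}$, in both the degenerate and the singular range. The sharp exponent is the smaller of an explicit number and a Liouville exponent, which we show to be positive for all $1<p<2/(1-s)$. For $p\geq2$ we deduce the $C^{sp'}$-conjecture in dimension one, and in every dimension when $p$ is close to $2$ or to $1/(1-s)$. For $p<2$ the conjecture is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the gradient of weak solutions to
\begin{equation}\label{eq:main}
\dps u=f\quad\text{in }B_2\subset\R^d,
\end{equation}
for $d\geq1$, $0<s<1$ and $p>1$, where
\[
\dps u(x)=\PV\int_{\R^d}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{d+sp}}\dd y .
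\]
We treat two spaces $X$ of source terms at once. Either $X=L^q(B_2)$ with $1<q\leq\infty$, and then we put $\gamma=-d/q$, or $X=C^{0,\gamma}(B_2)$ with $0<\gamma\leq1$. Set
\[
\sigma=sp-p+2,\qquad
\eta=\frac{sp+\gamma-(p-1)}{\max\{1,p-1\}},\qquad
\bar\alpha=\min\Big\{1,\,sp,\,\frac{\sigma}{p-1}\Big\}.
\]
The number $\sigma$ is the order of the operator linearized at a nonconstant affine function. We always assume $\sigma>0$, that is, $p<2/(1-s)$. Note that $\eta>0$ exactly when $p<(1+\gamma)/(1-s)$.

For $p\geq2$ and $\eta>0$, Giovagnoli and Jesus \cite{GJ} proved a $C^{1,\alpha}$ estimate with
\begin{equation}\label{eq:old}
\alpha=\frac{\alpha_0\eta}{1+\alpha_0+\eta},
\end{equation}
where $\alpha_0$ is the exponent found in \cite{GJS} for the homogeneous equation. We replace \eqref{eq:old} by the sharp exponent and remove the restriction $p\geq2$.

Call $u$ an \emph{entire solution} if $\dps u$ is constant in $\R^d$. Definition~\ref{d:entire} gives a meaning to this when the tail of $u$ diverges. The \emph{Liouville exponent} is
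\[
\alpha_*=\alpha_*(d,s,p)=\sup\big\{\alpha\in[0,\bar\alpha):\text{ every entire solution with }|\nabla u|\leq C(1+|x|)^\alpha\text{ is affine}\big\}.
\]

\begin{theorem}\label{t:main}
Let $1<p<(1+\gamma)/(1-s)$, and let $u\in W^{s,p}_{\mathrm{loc}}(B_2)\cap L^\infty(B_2)\cap L^{p-1}_{sp}(\R^d)$ be a weak solution of \eqref{eq:main} with $f\in X$. If
\[
0<\alpha\leq\eta\quad\text{and}\quad\alpha<\alpha_*,
\]
then $u\in C^{1,\alpha}(B_1)$ and, with $C=C(d,s,p,\gamma,\alpha)$,
\begin{equation}\label{eq:estimate}
\|u\|_{C^{1,\alpha}(B_1)}\leq C\Big(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)+\|f\|_X^{1/(p-1)}\Big).
\end{equation}
\end{theorem}

The second result shows that such exponents always exist. It also identifies cases in which the endpoint $\alpha=\eta$ is reached.

\begin{theorem}\label{t:liouville}
Let $1<p<2/(1-s)$.
\begin{enumerate}
\item[(i)] The exponent $\alpha_*$ is positive, and it is lower semicontinuous in $(s,p)$.
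\item[(ii)] If $p=2$, then $\alpha_*=\min\{1,2s\}$.
\item[(iii)] If $d=1$ and $2\leq p<1/(1-s)$, then $\alpha_*>\frac{sp}{p-1}-1$.
\item[(iv)] Let $p>2$. Suppose that every $p$-harmonic function in $\R^d$ which is $O(|x|^\beta)$ at infinity, for some $\beta<\frac p{p-1}$, is affine. Then $\liminf_{s\to1}\alpha_*\geq\frac1{p-1}$.
\end{enumerate}
\end{theorem}

Taking $f=0$ and $\gamma=1$, we obtain $C^{1,\alpha}$ regularity of $(s,p)$-harmonic functions for all $1<p<2/(1-s)$. To our knowledge this is new when $p<2$ and $sp\leq p-1$.

The hypothesis in (iv) follows by scaling from the local $C^{p'}$ estimate. That estimate is known for $d=2$ \cite{ATU}, for $p$ close to $2$ \cite{LL}, and for $p$ large \cite{MWZ}. In these cases \eqref{eq:estimate} therefore holds with $\alpha=\eta$ when $d<q<\infty$ and $s$ is close to $1$.

Neither restriction on $\alpha$ in Theorem~\ref{t:main} can be relaxed, except possibly at the single value $\alpha=\alpha_*$.

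\begin{theorem}\label{t:optimal}
Assume $0<\eta<\bar\alpha$; the second inequality is automatic for $X=L^q$. If \eqref{eq:estimate} holds for all solutions with some $\alpha\in(0,1)$, then $\alpha\leq\min\{\eta,\alpha_*\}$.
\end{theorem}

For $p\geq2$ one has $\alpha_*\geq\min\{\alpha_0,\bar\alpha\}$, see Remark~\ref{r:alpha0}. With $L^q$ data, for instance, \eqref{eq:old} thus improves to $\eta$ if $\eta<\alpha_0$, and to any number below $\alpha_0$ otherwise.

The $C^{sp'}$-conjecture of \cite{GJ} asserts that solutions with bounded source are locally of class $C^{sp/(p-1)}$ when $p\neq1/(1-s)$. It holds for $p>1/(1-s)$ by \cite{BT}, and \cite{GJ} leaves it open for $1<p<1/(1-s)$. Here $C^\beta$ means $C^{1,\beta-1}$ if $1<\beta<2$.

\begin{corollary}\label{c:conjecture}
Let $1<p<1/(1-s)$.
\begin{enumerate}
\item[(a)] If $d=1$ and $p\geq2$, the $C^{sp'}$-conjecture is true.
\item[(b)] For each $d$ there is an open set $\mathcal O$ of pairs $(s,p)$, containing the line $p=2$ and the curve $p=1/(1-s)$, with the following property. If $(s,p)\in\mathcal O$, then solutions with bounded source are locally of class $C^{\min\{sp/(p-1),\,sp-p+2\}}$. In particular, there is $s_0(d)>1/2$ such that the conjecture is true for all $p\geq2$ and $s<s_0(d)$.
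\item[(c)] If $p<2$, the conjecture is false for every $d$ and $s$. No exponent above $sp-p+2$ is possible, and $sp-p+2<sp/(p-1)$.
\end{enumerate}
\end{corollary}

We do not settle the conjecture for $d\geq2$ and $p>2$ outside $\mathcal O$. Our results reduce it to a Liouville theorem: it is true if $\alpha_*>\frac{sp}{p-1}-1$, and the corresponding estimate fails if $\alpha_*<\frac{sp}{p-1}-1$. The local $C^{p'}$-conjecture is itself open for $d\geq3$ and intermediate $p$.

\medskip
\noindent\textbf{Known literature. }
H\"older estimates with every exponent below one are due to Brasco, Lindgren and Schikorra \cite{BLS} for $p\geq2$, and to Garain and Lindgren \cite{GL} for $p<2$. Lipschitz estimates are due to Biswas and Topp \cite{BT} and to Biswas and Sen \cite{BS}. The critical case $sp=p-1$ is treated by Xiao \cite{Xiao}.

For $f=0$, H\"older continuity of the gradient was proved by Giovagnoli, Jesus and Silvestre \cite{GJS} when $2\leq p<2/(1-s)$. Zhang \cite{Zhang} proved it for globally bounded solutions when $p<2$ and $sp>p-1$. For $d\geq2$, $p>2$ and $sp>p-1$, Li and Zhang \cite{LZ} obtained gradient potential bounds from a decay estimate for the affine excess that is uniform in the slope. In the local case, the passage from a strict gap for the homogeneous equation to the endpoint exponent goes back to Ara\'ujo, Teixeira and Urbano \cite{ATU}; see also \cite{MWZ,Gap}.

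\medskip
\noindent\textbf{Description of the argument. }
We reduce the estimate to a Liouville theorem by blow-up, following Simon \cite{Simon}, Serra \cite{Serra}, and Ros-Oton and Serra \cite{RS}. The quantity we control is the second difference of $u$, which does not see affine functions. If the slopes of the rescaled solutions stay bounded, the limit is an entire solution. If they diverge, the limit solves a linear equation of order $\sigma$. This alternative is familiar from \cite{IS}, and for the present operator from \cite{LZ,Zhang}. The two cases lead to the two values of the denominator in $\eta$.

The same compactness shows that the Liouville property is open in $(s,p,\alpha)$. So for $\alpha_*>0$ it suffices to treat $\alpha=0$, which takes two steps. First, the Lipschitz constant of $u-b\cdot x$ is upper semicontinuous under uniform convergence. This is an Ishii--Lions argument, modelled on \cite{BT,BS} and on the second stage of \cite{GJS}. Second, a solution whose slope attains its global maximum is affine. Here we compare $u$ with a deformation of itself, in the spirit of Caffarelli's sup-convolutions with variable radius \cite{Caf}, and we make the deformation conformal at the contact point. Neither step needs pointwise bounds on the linearized kernel, which is why all $p$ can be handled together.

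In dimension one we apply Kato's inequality to the increments of $u$. The resulting estimate is scale invariant exactly at the growth $|x|^{sp/(p-1)}$. Long jumps then rule out solutions even at this critical growth.

\section{Preliminaries}

We write $J_p(t)=|t|^{p-2}t$, $\mathrm d\mu=|h|^{-d-sp}\dd h$, and
\[
\delta_hu(x)=u(x+h)-u(x),\qquad \delta^2_hu(x)=u(x+h)+u(x-h)-2u(x).
\]
Note that $|h|^{p-2}\dd\mu=|h|^{-d-\sigma}\dd h$. As in \cite{GJ},
\[
\Tail_{p-1,\lambda}(u;R)^{p-1}=\int_{B_R^c}|u(y)|^{p-1}|y|^{-d-\lambda}\dd y ,
\]
and $L^{p-1}_{sp}(\R^d)$ consists of the functions in $L^{p-1}_{\mathrm{loc}}(\R^d)$ with finite $\Tail_{p-1,sp}$. A weak solution of \eqref{eq:main} satisfies
\[
\frac12\iint J_p(\delta_hu)\,\delta_h\varphi\dd\mu\dd x=\int f\varphi\dd x\qquad\text{for all }\varphi\in C_c^\infty(B_2).
\]

We often use the elementary bounds
\begin{equation}\label{eq:J}
C^{-1}(|A|+|B|)^{p-2}|B|\leq|J_p(A+B)-J_p(A)|\leq C(|A|+|B|)^{p-2}|B|.
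\end{equation}
For $p<2$ the right side is increasing in $|B|$, and it is at most $C\min\{|B|^{p-1},|A|^{p-2}|B|\}$.

Put $\gamma_p=\min\{1,p-1\}$ and $m=\max\{1,p-1\}$. Then
\[
\gamma_p>1-\sigma,\qquad \eta=\frac{\sigma-1+\gamma}m,\qquad \bar\alpha=\min\Big\{1,\frac{\sigma-1+\gamma_p}m\Big\}\leq\sigma .
\]
We call $\theta\in(0,1]$ \emph{admissible} if $\theta>\max\{s,\sigma-1,(1-\sigma)/\gamma_p\}$. Every $\theta$ close to $1$ is admissible.

The regularity results that we take from the literature are collected in the next lemma. See \cite[Theorem 1.4]{BLS} and \cite[Theorem 1.2]{GL} for $X=L^q$, and \cite[Theorems 1.1 and 1.2]{BS} for $X=C^{0,\gamma}$. The stated form follows by covering and homogeneity.

\begin{lemma}\label{l:known}
Let $\eta>0$, let $u$ be as in Theorem~\ref{t:main}, and let $A$ be the quantity in parentheses in \eqref{eq:estimate}. Then $\|u\|_{C^{0,\theta}(B_{7/4})}\leq C_\theta A$ for every $\theta\in(0,1)$. If $X=C^{0,\gamma}$, this also holds for $\theta=1$.
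\end{lemma}

Continuous weak solutions with a continuous source $g$ are viscosity solutions \cite{KKL,BM,BS}. We need this only at noncritical points. If $\varphi\in C^2$ touches $u$ from above at $x$ in $B_\varrho(x)$ and $\nabla\varphi(x)\neq0$, then
\begin{equation}\label{eq:visc}
-\PV\int_{|h|<\varrho}J_p(\delta_h\varphi(x))\dd\mu-\int_{|h|>\varrho}J_p(\delta_hu(x))\dd\mu\leq g(x).
\end{equation}
The reverse inequality holds if $\varphi$ touches from below. Suppose that $c\leq|\nabla\varphi(x)|\leq1/c$ and $|D^2\varphi|\leq\Lambda\leq1/\varrho$. Subtracting the odd function $J_p(\nabla\varphi(x)\cdot h)$ and using \eqref{eq:J}, we get
\begin{equation}\label{eq:PV}
\Big|\PV\int_{|h|<\varrho}J_p(\delta_h\varphi(x))\dd\mu\Big|\leq C_c\,\Lambda\varrho^{2-\sigma}.
\end{equation}

For continuous functions on $\R^d$ we use the seminorms
\[
\|u\|_{\theta,\alpha}=\sup_{x,\ 0<|z|\leq1}\frac{|\delta_zu(x)|}{|z|^\theta(1+|x|)^\alpha},\qquad
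[u]_{\theta,\alpha}=\sup_{x,\ h\neq0}\frac{|\delta_h^2u(x)|}{\max\{|h|^\theta,|h|^{1+\alpha}\}} .
\]
Thus $\|u\|_{1,\alpha}<\infty$ means that $|\nabla u|\leq C(1+|x|)^\alpha$. For all $z$ we have
\[
|\delta_zu(x)|\leq C\|u\|_{\theta,\alpha}(|z|^\theta+|z|)(1+|x|+|z|)^\alpha .
\]
Consequently, for $R\geq1$,
\begin{equation}\label{eq:blowdown}
u_R(x):=\frac{u(Rx)-u(0)}{R^{1+\alpha}}\quad\text{satisfies}\quad\|u_R\|_{\theta,\alpha}\leq C\|u\|_{\theta,\alpha}.
\end{equation}

\begin{lemma}\label{l:second}
Let $\theta,\alpha\in(0,1)$ and $[u]_{\theta,\alpha}\leq1$. There is $a\in\R^d$ with $\|u-a\cdot x\|_{\theta,\alpha}\leq C(d,\theta,\alpha)$.
\end{lemma}

\begin{proof}
Let $\omega(r)=\max\{r^\theta,r^{1+\alpha}\}$, and let $u^r$ be the mollification of $u$ at scale $r$ by an even kernel. The second derivatives of the kernel are even and have mean zero. Hence $|u-u^r|\leq\omega(r)$ and $|D^2u^r|\leq C\omega(r)/r^2$. By interpolation, $|\nabla u^r-\nabla u^{2r}|\leq C\omega(r)/r$.

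Put $a=\nabla u^1(0)$. Let $r\leq1\leq R$ be powers of $2$. Summing over dyadic scales and using the Hessian bound at scale $R$, we find $|\nabla u^r-a|\leq C(r^{\theta-1}+R^\alpha)$ in $B_R$. The result follows on taking $r$ comparable to $|z|$ and $R$ comparable to $2+|x|$.
\end{proof}

\begin{definition}\label{d:entire}
Let $\|u\|_{\theta,\alpha}<\infty$ for some admissible $\theta$ and some $0\leq\alpha<\bar\alpha$. For $z\in\R^d$ and $\varphi\in C_c^\infty(\R^d)$, set
\[
N_z(x,h)=J_p(\delta_hu(x+z))-J_p(\delta_hu(x)),\qquad
\langle\D_zu,\varphi\rangle=\frac12\iint N_z\,\delta_h\varphi\dd\mu\dd x .
\]
We say that $u$ is an \emph{entire solution} if $\D_zu=0$ for every $z$.
\end{definition}

The integral converges absolutely. Near $h=0$ this is because $\theta(p-1)+1>sp$. By the symmetry $(x,h)\mapsto(x+h,-h)$, the part $|h|>1$ equals $-\iint_{|h|>1}N_z\,\varphi(x)\dd\mu\dd x$. For $x,z$ bounded and $|h|>1$, \eqref{eq:J} gives
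\begin{equation}\label{eq:far}
|N_z(x,h)|\leq C|z|^{\theta\gamma_p}\begin{cases}|h|^{p-2+\alpha(p-1)}&\text{if }p\geq2,\\ |h|^{\alpha(p-1)}&\text{if }p<2.\end{cases}
\end{equation}
Both powers of $|h|$ are less than $sp$, since $\alpha<\bar\alpha$.

If $u\in L^{p-1}_{sp}(\R^d)$, then $\D_zu=\delta_z\dps u$. The class of entire solutions is invariant under translations, dilations, and the maps $u\mapsto\lambda u+c$.

\begin{lemma}\label{l:local}
Let $u$ be an entire solution with $u(0)=0$ and $\|u\|_{\theta,\alpha}\leq1$, where $\theta$ is admissible and $\alpha<\bar\alpha$. Fix $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ in $B_3$. Then there is a constant $c$ such that, in $B_2$,
\[
\dps(\zeta u)=c+G(x)-\int_{|h|>1}J_p(\delta_h(\zeta u)(x))\dd\mu,\qquad
G(x)=\int_{|h|>1}\big[J_p(\delta_hu(x))-J_p(\delta_hu(0))\big]\dd\mu .
\]
Each of the three terms on the right is bounded in $C^{0,\theta\gamma_p}(B_2)$ by a constant independent of $u$. Moreover, $\|u\|_{1,\alpha}\leq C$.
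\end{lemma}

\begin{proof}
Define a distribution $T$ by $\langle T,\varphi\rangle=\frac12\iint_{|h|<1}J_p(\delta_hu)\delta_h\varphi\dd\mu\dd x$. Then $\delta_z(T-G)=\D_zu=0$ for all $z$, so $T-G$ is a constant $c$. This gives the equation. The bound for $G$ follows from \eqref{eq:far}, the bound for $c$ from testing with a fixed bump, and the bound for the last term from \eqref{eq:J}.

Since $\theta\gamma_p>1-\sigma$, Lemma~\ref{l:known} gives $\Lip(u;B_1)\leq C$. Applying this to $u_R$ from \eqref{eq:blowdown} gives $\Lip(u;B_R)\leq CR^\alpha$ for $R\geq1$.
\end{proof}

Finally, we recall the linear Liouville theorem \cite[Theorem 2.1]{RS}, in the form that we need.

\begin{lemma}\label{l:linear}
Let $|e|=1$ and $0\leq\alpha<\min\{1,\sigma\}$. Suppose that $|w|\leq C(1+|x|)^\alpha$, and that $w$ is a distributional solution in $\R^d$ of
\[
\int\delta^2_hw(x)\,|e\cdot h|^{p-2}\dd\mu=0 .
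\]
Then $w$ is constant.
\end{lemma}

The operator here is a symmetric stable operator of order $\sigma$. Its spectral density $|e\cdot\xi|^{p-2}$ is integrable on the sphere because $p>1$.

\section{Compactness up to affine functions}

The following lemma underlies all our blow-up arguments. No bound on the slopes $a_k$ is assumed.

\begin{lemma}\label{l:compact}
Let $(s_k,p_k)\to(s,p)$, and let $\theta$ be admissible and $0\leq\alpha<\bar\alpha$ for $(s,p)$. Let $u_k=a_k\cdot x+v_k$, where $v_k(0)=0$ and $\|v_k\|_{\theta,\alpha}\leq C$. Assume that for every $z$,
\begin{equation}\label{eq:small}
(1+|a_k|)^{2-p_k}\,\D_zu_k\to0\quad\text{in the sense of distributions},
\end{equation}
where $\D_z$ is taken with parameters $(s_k,p_k)$. Then along a subsequence $v_k\to v$ locally uniformly, and one of the following holds:
\begin{enumerate}
\item[(a)] $a_k\to a$, and $a\cdot x+v$ is an entire solution for $(s,p)$;
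\item[(b)] $|a_k|\to\infty$, and $v$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_k=|a_k|e_k$ with $|e_k|=1$. Along a subsequence, $v_k\to v$ locally uniformly, $e_k\to e$, and $|a_k|$ converges in $[0,\infty]$. Fix $z$, and let $x$ range over a bounded set. Put
\[
\widetilde N_k=(1+|a_k|)^{2-p_k}\big[J_{p_k}(\delta_hu_k(x+z))-J_{p_k}(\delta_hu_k(x))\big].
\]
In the estimates below we drop the index $k$. All inequalities between exponents are strict, so the bounds are uniform for large $k$.

Let $|h|\leq L$. Compare both terms of $\widetilde N$ with $J_p(a\cdot h)$ and use $|\delta_hv|\leq C_L|h|^\theta$. By \eqref{eq:J},
\[
|\widetilde N|\leq C_L\big(|h|^{\theta(p-1)}+|e\cdot h|^{p-2}|h|^\theta\big).
\]
The second term is needed only if $p<2$ and $|a|\geq1$. Since $\theta>s$ and $\theta>\sigma-1$, the functions $\widetilde N|h|^{1-d-sp}$ are uniformly integrable on $\{|h|\leq L\}$.

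Next we claim that, for some $\eps>0$ and all $R\geq1$,
\begin{equation}\label{eq:tight}
\int_{R<|h|<2R}|\widetilde N|\dd\mu\leq CR^{-\eps}.
\end{equation}
On this annulus $|\delta_hv|\leq CR^{1+\alpha}$, and the two arguments of $J_p$ differ by $|\delta_z\delta_hv|\leq CR^\alpha$. If $p\geq2$, then $|\widetilde N|\leq CR^{p-2+\alpha(p-1)}$, and the integral is at most $CR^{\alpha(p-1)-\sigma}$.

Let $p<2$, and fix a large constant $C_1$. If $|a|\leq C_1R^\alpha$, then $|\widetilde N|\leq CR^{\alpha(2-p)}R^{\alpha(p-1)}$, and the integral is at most $CR^{\alpha-sp}$. If $|a|>C_1R^\alpha$, consider a chord of $\overline B_{2R}$ parallel to $e$. Any two points $h,h'$ on it satisfy
\[
|u(x+h)-u(x+h')|\geq|a||h-h'|-CR^\alpha(1+|h-h'|)\geq\tfrac12|a||h-h'|-CR^\alpha .
\]
Let $h'$ be a point of the chord where $|\delta_{h'}u(x)|$ is least. Then $|\delta_hu(x)|+R^\alpha\geq c|a||h-h'|$. By \eqref{eq:J}, $|\widetilde N|\leq CR^\alpha|h-h'|^{p-2}$ on the chord. Integrating first along chords, we bound the integral by $CR^{\alpha-\sigma}$. This proves \eqref{eq:tight}.

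By Vitali's theorem we may now pass to the limit in \eqref{eq:small}. If $a_k\to a$, we obtain $\D_z(a\cdot x+v)=0$. If $|a_k|\to\infty$, then
\[
\widetilde N_k\to(p-1)|e\cdot h|^{p-2}\,\delta_h\delta_zv(x)\qquad\text{whenever }e\cdot h\neq0 .
\]
Hence $w=\delta_zv$ satisfies the hypotheses of Lemma~\ref{l:linear} and is constant. Since $z$ is arbitrary, $v$ is affine.
\end{proof}

For $0\leq\alpha<\bar\alpha$ we introduce the property
\begin{equation}\tag{$L_\alpha$}
\text{for some admissible $\theta<1$, every entire solution with $[u]_{\theta,\alpha}<\infty$ is affine.}
\end{equation}
It remains true if $\theta$ is increased. By Lemmas~\ref{l:second} and \ref{l:local}, for $\alpha>0$,
\begin{equation}\label{eq:GtoL}
\text{if every entire solution with $\|u\|_{1,\alpha}<\infty$ is affine, then $(L_\alpha)$ holds.}
\end{equation}

Suppose that $(L_\alpha)$ fails, and let $\theta<1$ be admissible. Take a nonaffine entire solution with finite seminorm, and a pair $(x,h)$ realizing half of that seminorm. The function $\omega(t)=\max\{t^\theta,t^{1+\alpha}\}$ satisfies $\omega(rt)\leq\omega(r)\omega(t)$. So after translating to $x$, dilating by $|h|$ and normalizing, we obtain an entire solution with
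\begin{equation}\label{eq:normal}
u(0)=0,\qquad[u]_{\theta,\alpha}\leq1,\qquad|\delta^2_\xi u(0)|\geq\tfrac12\ \text{ for some }|\xi|=1 .
\end{equation}

\begin{lemma}\label{l:open}
The set of triples $(s,p,\alpha)$, with $0\leq\alpha<\bar\alpha$, for which $(L_\alpha)$ holds is relatively open.
\end{lemma}

\begin{proof}
Let $(L_\alpha)$ hold at $(s,p)$ with exponent $\theta$, and suppose that it fails along $(s_k,p_k,\alpha_k)\to(s,p,\alpha)$. For large $k$ the same $\theta$ is admissible, so there are entire solutions $u_k$ satisfying \eqref{eq:normal} with $\alpha_k$ in place of $\alpha$.

Fix $\alpha'\in(\alpha,\bar\alpha)$. By Lemma~\ref{l:second}, $u_k=a_k\cdot x+v_k$ with $\|v_k\|_{\theta,\alpha'}\leq C$. The limit $v$ in Lemma~\ref{l:compact} satisfies \eqref{eq:normal}, so it is not affine. This contradicts $(L_\alpha)$ in case (a), and it excludes case (b).
\end{proof}

\section{Entire solutions with almost linear growth}

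In this section we prove $(L_0)$. The first lemma says that Lipschitz constants cannot drop in the limit.

\begin{lemma}\label{l:usc}
Let $u_k$ be entire solutions with $u_k(0)=0$ and $\|u_k\|_{1,\alpha}\leq C$, where $\alpha<\bar\alpha$. Suppose that $u_k\to u$ locally uniformly. Then for all $b\in\R^d$ and $r>0$,
\[
\limsup_{k\to\infty}\Lip(u_k-b\cdot x;B_{r/2})\leq\Lip(u-b\cdot x;B_r).
\]
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Replace $u_k$ by $\zeta u_k$ as in Lemma~\ref{l:local}. The functions $u_k$ are then uniformly bounded and Lipschitz in $\R^d$, and $\dps u_k=g_k$ in $B_2$ with $g_k$ bounded in $C^{0,\gamma_p}$.

Put $v_k=u_k-b\cdot x$ and $\Lambda_0=\Lip(u-b\cdot x;B_1)$. Fix $\Lambda>\Lambda_0$ with $\Lambda\neq|b|$. Choose $M\geq4$ so large that $\kappa=(1-1/M)\gamma_p>1-\sigma$. Let $\nu\in(0,1/2)$ be a small number to be fixed below, and take $t_0<1/4$ with $2t_0^\nu\leq\Lambda-\Lambda_0$. Define
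\[
\Psi(x,y)=v_k(x)-v_k(y)-\omega(|x-y|)-\psi(x),\qquad\omega(t)=\Lambda t-t^{1+\nu},\qquad\psi(x)=(|x|-\tfrac12)_+^M ,
\]
on the set $|x|\leq3/4$, $|x-y|\leq t_0$. If $\Psi\leq0$, then $\Lip(v_k;B_{1/2})\leq\Lambda$.

Suppose instead that, for infinitely many $k$, $\Psi$ has a positive maximum at $(x,y)$. Put $t=|x-y|>0$. Then $(\Lambda-\Lambda_0)t\leq4\|u_k-u\|_{L^\infty(B_1)}$, so $t\to0$. Also $\psi(x)\leq Ct$. Thus the maximum is interior for large $k$, and
\begin{equation}\label{eq:psi}
|\delta_h\psi(x)|\leq Ct^{1-1/M}|h|\qquad\text{for }|h|\leq t^{1/M}.
\end{equation}

Freezing one variable in $\Psi$ gives test functions at $x$ and at $y$. Their gradients are $b+\Lambda(x-y)/t+o(1)$, so they are bounded and stay away from zero. Their Hessians are $O(1/t)$ in the balls of radius $\varrho=t^{1+\kappa/2}$. By \eqref{eq:visc} and \eqref{eq:PV},
\begin{equation}\label{eq:IL}
\int_{|h|>\varrho}\big[J_p(\delta_hu_k(y))-J_p(\delta_hu_k(x))\big]\dd\mu\leq Ct^{\gamma_p}+C\varrho^{2-\sigma}t^{-1}.
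\end{equation}

Let $D(h)=\delta_hu_k(y)-\delta_hu_k(x)$. We always have $|D|\leq Ct$. For $|h|\leq t^{1/M}$, the inequality $\Psi(x+h,y+h)\leq\Psi(x,y)$ gives $D(h)\geq-\delta_h\psi(x)$. In view of \eqref{eq:psi},
\[
D(h)\geq-Ct^{1-1/M}\min\{|h|,1\}\qquad\text{for all }h .
\]
By \eqref{eq:J}, the negative part of the integrand in \eqref{eq:IL} is at most $Ct^\kappa\min\{|h|,1\}^{p-1}$. Its integral is at most $Ct^\kappa(1+\varrho^{1-\sigma})|\log t|$. Recall that $\gamma_p>\kappa>1-\sigma$ and $0<\sigma<2$. We conclude that the integral of the positive part is at most $Ct^{1-\sigma+\eps_0}$, for some $\eps_0>0$ depending only on $\kappa$ and $\sigma$.

Now put $h_0=x-y$. From $\Psi(x,y)>0$ and $\Psi(x+h_0,y)\leq\Psi(x,y)$ we get
\[
D(h_0)=[v_k(x)-v_k(y)]-[v_k(x+h_0)-v_k(x)]\geq2\omega(t)-\omega(2t)-Ct^{2-1/M}\geq ct^{1+\nu}.
\]
Since $D$ is Lipschitz, we have $D\geq ct^{1+\nu}$ on a ball of radius $ct^{1+\nu}$ around $h_0$, after reducing $c$. On this ball $|h|$ is comparable to $t$, and by \eqref{eq:J} the integrand in \eqref{eq:IL} is at least $ct^{p-1+\nu p}$. Hence the integral of the positive part is at least $ct^{1-\sigma+\nu(d+p)}$. If we choose $\nu<\eps_0/(d+p)$, this is a contradiction as $t\to0$.
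\end{proof}

The second lemma is a strong maximum principle for the slope.

\begin{lemma}\label{l:strong}
Let $U$ be an entire solution with $\Lip(U;\R^d)=\Lip(U;B_r)=1$ for every $r>0$. Then $U$ is affine.
\end{lemma}

\begin{proof}
We may assume $U(0)=0$. Fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/2}$. For small $\eps>0$ put $r(x)=1+\eps\chi(x)$ and
\[
\Psi(x,y)=U(x)-U(y)-\Big(1+\frac\eps2\Big)\frac{|x-y|}{r(x)}-\frac{|x-y|^2}{r(x)^2}.
\]
In $B_{1/2}$ there are arbitrarily close pairs of points with difference quotient arbitrarily near $1$. So $\Psi$ is positive somewhere. Wherever $\Psi>0$, we have $x\in B_1$ and $0<|x-y|\leq C\eps$. Hence $\Psi$ has a positive global maximum at some $(x,y)$. Write $x-y=t\xi$ with $|\xi|=1$ and $t>0$. Then
\begin{equation}\label{eq:quot}
t\leq C\eps,\qquad(1+\eps)^{-1}t\leq U(x)-U(y)\leq t .
\end{equation}

\emph{Step 1: the deformation.} Let $n=\nabla r(x)/r(x)$ and $\lambda=|\xi-tn|$. Choose a matrix $S$, equal to $\lambda$ times a rotation, with $S^T\xi=\xi-tn$ and $|S-I|\leq C\eps t$. The matrix $B=(I-S)/t-\xi n^T$ satisfies $B^T\xi=0$ and $|B|\leq C\eps$. Define
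\[
Y(z)=\xi+\chi(z-x)B(z-x),\qquad V(z)=\frac{r(z)}{r(x)}\frac{Y(z)}{|Y(z)|},\qquad P(h)=h-t\big(V(x+h)-\xi\big).
\]
Then $V(x)=\xi$, $\|V-\xi\|_{C^2}\leq C\eps$, and $V$ is constant outside $B_2$. Also $DV(x)=\xi n^T+B$. Therefore $P$ is a diffeomorphism of $\R^d$ with $P(0)=0$ and $DP(0)=S$.

For $z=x+h$ we have $y+P(h)=z-tV(z)$ and $|tV(z)|/r(z)=t/r(x)$. So the inequality $\Psi(z,z-tV(z))\leq\Psi(x,y)$ reads
\begin{equation}\label{eq:order}
\delta_hU(x)\leq\delta_{P(h)}U(y)\qquad\text{for all }h\in\R^d .
\end{equation}

\emph{Step 2: the equation.} The function $U$ is touched from above at $x$, and from below at $y$, by smooth functions with nonzero gradient. By Lemma~\ref{l:local}, \eqref{eq:visc} and \eqref{eq:PV},
\[
\limsup_{\varrho\to0}\Big[\lambda^{sp}\int_{\lambda\varrho<|h|<1}J_p(\delta_hU(y))\dd\mu-\int_{\varrho<|h|<1}J_p(\delta_hU(x))\dd\mu\Big]\leq c+G(x)-\lambda^{sp}\big(c+G(y)\big).
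\]
The right side is at most $G(x)-G(y)+C\eps t$. Let $\Theta=\lambda^{sp}$ in $B_1$ and $\Theta=1$ outside $B_1$. Inserting the definition of $G$, we obtain
\[
\limsup_{\varrho\to0}\lim_{L\to\infty}\Big[\int_{\lambda\varrho<|h|<L}J_p(\delta_hU(y))\,\Theta\dd\mu-\int_{\varrho<|h|<L}J_p(\delta_hU(x))\dd\mu\Big]\leq C\eps t .
\]

In the first integral we substitute $P(h)$ for $h$. The new domain differs from $\{\varrho<|h|<L\}$ by two shells, of thickness $O(\varrho^2)$ and $O(1)$. They contribute $O(\varrho^{2-\sigma})$ and $O(L^{-\sigma})$. The new density satisfies
\[
\big|\Theta(P(h))\,|P(h)|^{-d-sp}\det DP(h)-|h|^{-d-sp}\big|\leq C\eps t\min\{|h|,|h|^{-1}\}\,|h|^{-d-sp}.
\]
Indeed, near the origin $P(h)=Sh+O(\eps t|h|^2)$ and $DP(h)=S+O(\eps t|h|)$, and the powers of $\lambda$ cancel. For large $h$, the map $P$ is a translation by $O(\eps t)$. The function $|h|^{p-1}\min\{|h|,|h|^{-1}\}$ is $\mu$-integrable, because $0<\sigma<2$. We arrive at
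\begin{equation}\label{eq:bernstein}
\int_{\R^d}\frac{J_p\big(U(z-tV(z))-U(y)\big)-J_p\big(U(z)-U(x)\big)}{t}\,\frac{\mathrm dz}{|z-x|^{d+sp}}\leq C\eps .
\end{equation}
By \eqref{eq:order}, the integrand is nonnegative.

\emph{Step 3: the limit.} Let $\eps\to0$ along a sequence such that $x\to x_*$ and $\xi\to\xi_*$. Put $\Omega=\{U\neq U(x_*)\}$. Let $z\in\Omega$ be a point of differentiability of $U$. By \eqref{eq:quot}, the first fraction in \eqref{eq:bernstein} tends to
\[
(p-1)|U(z)-U(x_*)|^{p-2}\big(1-\xi_*\cdot\nabla U(z)\big).
\]
Fatou's lemma gives $\xi_*\cdot\nabla U=1$ a.e.\ in $\Omega$, and so $\nabla U=\xi_*$ a.e.\ in $\Omega$. Outside $\Omega$ we have $\nabla U=0$ a.e. Therefore $U(z)=U(x_*)+F(\xi_*\cdot z)$, where $F$ is nondecreasing and nonconstant, and $F'=1$ wherever $F\neq0$.

It remains to show that the interval $\{F=0\}$ is a single point. If it is not, take $z=\tau\xi_*$ with $\tau>0$ small. Take also a nonzero test function $\varphi\geq0$ whose support, together with its translate by $z$, lies in the interior of $\{U=U(x_*)\}$. For $x$ in this support,
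\[
N_z(x,h)=J_p\big(F(\xi_*\cdot(x+h)+\tau)\big)-J_p\big(F(\xi_*\cdot(x+h))\big).
\]
This is nonnegative, vanishes for small $h$, and does not vanish identically. Hence $\langle\D_zU,\varphi\rangle=-\iint N_z\varphi\dd\mu\dd x<0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:L0}
Property $(L_0)$ holds whenever $1<p<2/(1-s)$.
\end{proposition}

\begin{proof}
Let $\theta<1$ be admissible, and let $u$ be an entire solution with $u(0)=0$ and $[u]_{\theta,0}\leq1$. Fix $\alpha\in(0,\bar\alpha)$. For $R\geq1$ the function $U_R(x)=u(Rx)/R$ satisfies $[U_R]_{\theta,\alpha}\leq[U_R]_{\theta,0}\leq1$. By Lemmas~\ref{l:second} and \ref{l:local}, there are vectors $a_R$ with
\[
\|U_R-a_R\cdot x\|_{\theta,\alpha}\leq C,\qquad\|U_R\|_{1,\alpha}\leq C(1+|a_R|).
\]
In particular, $u$ is locally Lipschitz.

Suppose that $|a_{R_k}|\to\infty$ for some $R_k\to\infty$. Along a subsequence, $U_{R_k}/|a_{R_k}|\to e\cdot x$ locally uniformly, with $|e|=1$. Lemma~\ref{l:usc} with $b=e$ gives $\Lip(u/|a_{R_k}|-e\cdot x;B_{R_k/2})\to0$. This is absurd, since $\Lip(u/|a_{R_k}|;B_1)\to0$.

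Hence $a_R$ stays bounded as $R\to\infty$, and $u$ is globally Lipschitz. If $u$ is not constant, we normalize it so that $\Lip(u;\R^d)=1$. By Lemma~\ref{l:compact}, a sequence $U_{R_k}$ with $R_k\to\infty$ converges to an entire solution $U$, and $\Lip(U;\R^d)\leq1$. Lemma~\ref{l:usc} with $b=0$ gives
\[
\Lip(U;B_r)\geq\limsup_k\Lip(u;B_{rR_k/2})=1\qquad\text{for every }r>0 .
\]
By Lemma~\ref{l:strong}, $U=e\cdot x$ for some $e$. A last application of Lemma~\ref{l:usc}, with $b=e$, gives $\Lip(u-e\cdot x;B_{R_k/2})\to0$. So $u=e\cdot x$.
\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$ with source term in $L^q$ or $C^{0,\gamma}$}{C1,alpha with Lebesgue or Holder source term}}

\begin{proposition}\label{p:estimate}
Let $0<\alpha\leq\eta$ and $\alpha<\bar\alpha$. If $(L_\alpha)$ holds, then so does \eqref{eq:estimate}.
\end{proposition}

For the proof we fix $\theta<1$ as in $(L_\alpha)$, so close to $1$ that
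\begin{equation}\label{eq:theta}
\theta\geq\alpha,\qquad\sigma-1+\theta\gamma_p\geq\alpha m .
\end{equation}
This is possible because $\alpha<\bar\alpha$. We do not yet know that $u\in C^{1,\alpha}$, so we work with the truncated moduli
\[
\omega_\rho(t)=\max\{t^{1+\alpha},\rho^{1+\alpha-\theta}t^\theta\},\qquad\rho>0 .
\]
They satisfy $\omega_\rho(rt)\leq\omega_\rho(r)\max\{t^\theta,t^{1+\alpha}\}$ and $\omega_\rho(rt)=r^{1+\alpha}\omega_{\rho/r}(t)$.

\begin{lemma}\label{l:gain}
Under the hypotheses of Proposition~\ref{p:estimate}, there is $\eps>0$ with the following property for every $\rho>0$. Let $u$ be continuous, with $|\delta_h^2u|\leq\omega_\rho(|h|)$ in $\R^d$ for all $h$. Suppose that $\dps u=f+g$ in $B_1$ and
\[
\|u\|_{L^\infty(\R^d)}+\|f\|_{X}+\|g\|_{C^{0,\theta\gamma_p}}\leq\eps ,
\]
where the last two norms are taken in $B_1$. Then $|\delta^2_hu(0)|\leq\frac12\omega_\rho(|h|)$ for all $h$.
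\end{lemma}

\begin{proof}
Otherwise there are $\eps_k\to0$ and corresponding $\rho_k,u_k,f_k,g_k,h_k$ for which the conclusion fails. Put $r_k=|h_k|$ and $\omega_k=\omega_{\rho_k}(r_k)$. Then $r_k^{1+\alpha}\leq\omega_k\leq8\eps_k$, so $r_k\to0$. The functions
\[
U_k(x)=\frac{u_k(r_kx)-u_k(0)}{\omega_k}
\]
satisfy \eqref{eq:normal}. By Lemma~\ref{l:second}, $U_k=a_k\cdot x+v_k$ with $\|v_k\|_{\theta,\alpha}\leq C$. On the sphere $|x|=1/r_k$, both $|U_k|$ and $|v_k|$ are at most $Cr_k^{-1-\alpha}$. Hence $|a_k|\leq Cr_k^{-\alpha}$.

In $B_{1/r_k}$ we have $\dps U_k=r_k^{sp}\omega_k^{1-p}(f_k+g_k)(r_kx)$. For fixed $z$ and $\varphi$, and for large $k$, it follows that
\[
|\langle\D_zU_k,\varphi\rangle|\leq C\eps_k\,r_k^{\sigma-1-\alpha(p-1)}\big(r_k^\gamma+r_k^{\theta\gamma_p}\big).
\]
Here we used H\"older's inequality if $X=L^q$, and the modulus of continuity of $f_k$ if $X=C^{0,\gamma}$. The factor $(1+|a_k|)^{2-p}$ is at most $1$ if $p\geq2$, and at most $Cr_k^{-\alpha(2-p)}$ if $p<2$. In both cases
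\[
(1+|a_k|)^{2-p}|\langle\D_zU_k,\varphi\rangle|\leq C\eps_k\,r_k^{\sigma-1-\alpha m}\big(r_k^\gamma+r_k^{\theta\gamma_p}\big)\leq C\eps_k ,
\]
by $\alpha\leq\eta$ and \eqref{eq:theta}. So Lemma~\ref{l:compact} applies. Its limit $v$ satisfies \eqref{eq:normal}. But $v$ is affine, by $(L_\alpha)$ in case (a) and directly in case (b). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:estimate}]
By homogeneity we may assume that the quantity in parentheses in \eqref{eq:estimate} is at most $1$. Lemma~\ref{l:known} gives $\|u\|_{C^{0,\theta}(B_{7/4})}\leq C$. Fix $\rho>0$, and for $3/2\leq R\leq7/4$ set
\[
\Phi(R)=\sup\Big\{\frac{|\delta_h^2u(x)|}{\omega_\rho(|h|)}:\ h\neq0,\ x\pm h\in B_R\Big\}\leq C\rho^{\theta-1-\alpha}<\infty .
\]
The constants below do not depend on $\rho$.

Let $3/2\leq R<R'\leq7/4$, $x_0\in B_R$ and $r=(R'-R)/4$. Put $U(x)=u(x_0+rx)$ and $\widetilde U=\chi U$, where $\chi\in C_c^\infty(B_3)$, $0\leq\chi\leq1$, and $\chi=1$ in $B_2$. For $|h|\leq1/2$ we use the identity
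\[
\delta_h^2\widetilde U=\chi\,\delta^2_hU+\delta_h\chi\,\delta_hU+\delta_{-h}\chi\,\delta_{-h}U+U\,\delta_h^2\chi
\]
together with $\theta\geq\alpha$. For $|h|>1/2$ we use the boundedness of $\widetilde U$. We obtain
\[
|\delta_h^2\widetilde U|\leq\big(r^{1+\alpha}\Phi(R')+C\big)\,\omega_{\rho/r}(|h|)\quad\text{in }\R^d .
\]

In $B_1$ we have $\dps\widetilde U=r^{sp}f(x_0+rx)+g(x)$, where
\[
g(x)=\int_{B_2^c}\frac{J_p(U(x)-\widetilde U(y))-J_p(U(x)-U(y))}{|x-y|^{d+sp}}\dd y .
\]
The first source term is bounded in $X$, because $sp+\gamma>0$. The quantities $\Tail_{p-1,sp}(U;2)$ and $\|U\|_{C^{0,\theta}(B_4)}$ are bounded independently of $r$ and $x_0$. So \eqref{eq:J} gives $\|g\|_{C^{0,\theta\gamma_p}(B_1)}\leq C$.

Thus, for a large constant $K$, Lemma~\ref{l:gain} applies to $\widetilde U/(r^{1+\alpha}\Phi(R')+K)$. It gives
\[
|\delta_h^2u(x_0)|\leq\tfrac12\big(\Phi(R')+Kr^{-1-\alpha}\big)\omega_\rho(|h|)\qquad\text{for }|h|\leq2r .
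\]
For $|h|>2r$ and $x_0\pm h\in B_R$ we simply use $|\delta_h^2u(x_0)|\leq4\leq Cr^{-1-\alpha}\omega_\rho(|h|)$. Hence
\[
\Phi(R)\leq\tfrac12\Phi(R')+C(R'-R)^{-1-\alpha}.
\]
The standard iteration lemma \cite[Lemma 6.1]{Giusti} yields $\Phi(3/2)\leq C$. Letting $\rho\to0$, we find $|\delta^2_hu(x)|\leq C|h|^{1+\alpha}$ whenever $x\pm h\in B_{3/2}$. By the characterization of $C^{1,\alpha}$ through second differences, this is \eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $0<\alpha<\alpha_*\leq\bar\alpha$, property $(L_\alpha)$ holds by \eqref{eq:GtoL}. Now apply Proposition~\ref{p:estimate}.
\end{proof}

We shall also need the converse implication.

\begin{lemma}\label{l:converse}
Suppose that $\gamma\leq\gamma_p$ and that \eqref{eq:estimate} holds for all solutions with some $\alpha\in(0,1)$. Then $\alpha_*\geq\min\{\alpha,\bar\alpha\}$. In particular, if $0<\alpha<\bar\alpha$ and $(L_\alpha)$ holds, then $\alpha_*\geq\alpha$.
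\end{lemma}

\begin{proof}
Let $u$ be an entire solution with $\|u\|_{1,\alpha'}<\infty$, where $\alpha'<\min\{\alpha,\bar\alpha\}$. Define $u_R$ by \eqref{eq:blowdown} with exponent $\alpha'$. By Lemma~\ref{l:local}, $\dps(\zeta u_R)$ is bounded in $C^{0,\gamma_p}(B_2)$, and hence in $X$. Therefore
\[
[\nabla u]_{C^{0,\alpha}(B_R)}=R^{\alpha'-\alpha}[\nabla u_R]_{C^{0,\alpha}(B_1)}\leq CR^{\alpha'-\alpha}\to0\quad\text{as }R\to\infty ,
\]
and $u$ is affine. For the last assertion use Proposition~\ref{p:estimate} with $X=C^{0,\gamma_p}$, for which $\eta\geq\bar\alpha$.
\end{proof}

\section{Lower bounds for the Liouville exponent}

\begin{proof}[Proof of Theorem~\ref{t:liouville}, parts (i) and (ii)]
By Proposition~\ref{p:L0} and Lemma~\ref{l:open}, $(L_\alpha)$ holds for some $\alpha>0$. So $\alpha_*>0$ by Lemma~\ref{l:converse}. If $0<\alpha<\alpha_*(d,s,p)$, then $(L_\alpha)$ holds at $(s,p)$ by \eqref{eq:GtoL}, and at all nearby pairs by Lemma~\ref{l:open}. By Lemma~\ref{l:converse}, $\alpha_*\geq\alpha$ at those pairs. This proves (i).

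If $p=2$, then $\bar\alpha=\min\{1,2s\}$. The increments $\delta_zu$ of an entire solution are then constant by Lemma~\ref{l:linear}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:liouville}, part (iii)]
Let $d=1$, $p\geq2$ and $\sigma>1$. Put
\[
\alpha=\frac{sp}{p-1}-1=\frac{\sigma-1}{p-1}<\bar\alpha .
\]
We show that every entire solution with $\|u\|_{1,\alpha}<\infty$ is affine. Then \eqref{eq:GtoL} and Lemmas~\ref{l:open} and \ref{l:converse} give $\alpha_*>\alpha$.

Fix $z>0$ and let $w=u(\cdot+z)-u$, so that $|w|\leq C(1+|x|)^\alpha$. In this proof we write $\delta\phi=\phi(x)-\phi(y)$, and double integrals are taken with respect to $\mathrm dx\dd y$. By approximation, the equation $\D_zu=0$ gives
\[
\iint K\,\delta w\,\delta\phi=0,\qquad K(x,y)=\frac{p-1}{|x-y|^{1+sp}}\int_0^1|\delta u+t\,\delta w|^{p-2}\dd t ,
\]
for all Lipschitz functions $\phi$ with compact support. The kernel is symmetric, and
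\begin{equation}\label{eq:K}
c\,\frac{(|\delta u|+|\delta w|)^{p-2}}{|x-y|^{1+sp}}\leq K(x,y)\leq C\,\frac{(1+|x|+|y|)^{\alpha(p-2)}}{|x-y|^{1+\sigma}} .
\end{equation}

\emph{Step 1: Kato's inequality.} Let $\Gamma(t)=\log(1+e^{-t})$ and $v=\Gamma(w)>0$. Set
\[
H(x,y)=\Gamma(w(y))-\Gamma(w(x))-\Gamma'(w(x))\big(w(y)-w(x)\big).
\]
By strict convexity, $H\geq0$, with equality only if $w(x)=w(y)$. For every function $\psi$,
\[
\delta w\,\delta(\Gamma'(w)\psi)=\delta v\,\delta\psi+H(x,y)\psi(x)+H(y,x)\psi(y).
\]
If $\psi\geq0$ is Lipschitz with compact support, it follows that
\begin{equation}\label{eq:kato}
0\leq2\iint KH\,\psi(x)=-\iint K\,\delta v\,\delta\psi .
\end{equation}

Let $\chi$ be a smooth cutoff. We have $\delta v\,\delta(v\chi^2)=|\delta(v\chi)|^2-v(x)v(y)|\delta\chi|^2$. So the choice $\psi=v\chi^2$ gives
\[
\iint K|\delta(v\chi)|^2\leq\iint K\,v(x)v(y)|\delta\chi|^2 .
\]
We also have $\delta v\,\delta(\chi^2)=2\,\delta(v\chi)\,\delta\chi-(v(x)+v(y))|\delta\chi|^2$. So the choice $\psi=\chi^2$ and the Cauchy--Schwarz inequality give
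\[
\iint KH\,\chi(x)^2\leq\Big(\iint K\,v(x)v(y)|\delta\chi|^2\Big)^{1/2}\Big(\iint K|\delta\chi|^2\Big)^{1/2}+\iint K\,v(x)|\delta\chi|^2 .
\]

Take $\chi=\chi_0(\cdot/R)$ with $R\geq1$ and $\chi_0=1$ in $B_1$, and put $v_R(x)=R^{-\alpha}v(Rx)$. We rescale, using the upper bound in \eqref{eq:K}. This produces the factor $R^{\alpha(p-1)+1-\sigma}=1$. Hence
\begin{equation}\label{eq:flux}
\iint_{B_R\times\R}KH\leq C\Big(\iint v_R(x)v_R(y)\dd\nu\Big)^{1/2}+C\iint v_R(x)\dd\nu ,
\end{equation}
where
\[
\mathrm d\nu=(1+|x|+|y|)^{\alpha(p-2)}|\delta\chi_0|^2|x-y|^{-1-\sigma}\dd x\dd y .
\]
We have $v_R\leq C(1+|x|)^\alpha$. The function $(1+|x|)^\alpha(1+|y|)^\alpha$ is $\nu$-integrable, because $\alpha(p-1)<\sigma<2$. So the right side of \eqref{eq:flux} is bounded, and
\begin{equation}\label{eq:finite}
\iint_{\R\times\R}KH<\infty .
\end{equation}

\emph{Step 2: the blow-down is monotone.} By part (i), Theorem~\ref{t:main} and Lemma~\ref{l:local}, the functions $u_R$ in \eqref{eq:blowdown} are bounded in $C^{1,\eps}_{\mathrm{loc}}(\R)$ for some $\eps>0$. Choose $R_k\to\infty$ such that $u_{R_k}\to U$ in $C^1_{\mathrm{loc}}$. Then $R_k^{-\alpha}w(R_kx)\to zU'(x)$ locally uniformly.

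Suppose that $U'$ takes both signs. Then there are compact intervals $I,I'\subset\R\setminus\{0\}$ of positive length with
\[
U'<0\text{ on }I,\qquad U'>0\text{ on }I',\qquad U(I)\cap U(I')=\emptyset .
\]
On $I\times I'$ we have $R_k^{-\alpha}H(R_kx,R_ky)\to zU'(y)>0$ uniformly. On $R_kI\times R_kI'$ we have $|\delta u|\geq cR_k^{1+\alpha}$ for large $k$. The lower bound in \eqref{eq:K} gives
\[
\iint_{R_kI\times R_kI'}KH\geq cR_k^{(1+\alpha)(p-2)-1-sp+\alpha+2}=c>0 .
\]
These sets escape to infinity, which contradicts \eqref{eq:finite}.

\emph{Step 3: conclusion.} Replacing $u$ by $-u$ if necessary, we may assume $U'\geq0$. Since $\Gamma(t)\leq1+\max\{-t,0\}$, it follows that $v_{R_k}\to0$ pointwise. By \eqref{eq:flux} and dominated convergence, $KH=0$ a.e. Both factors are positive where $w(x)\neq w(y)$, so $w$ is constant. As $z>0$ was arbitrary, $u$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:liouville}, part (iv)]
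Fix $0<\alpha<1/(p-1)$. By Lemma~\ref{l:converse}, it suffices to prove $(L_\alpha)$ for $s$ near $1$. Suppose that it fails along $s_k\to1$. Take entire solutions $u_k$ satisfying \eqref{eq:normal} with admissible exponents $\theta_k\geq1/2$. By Lemma~\ref{l:second}, $u_k=a_k\cdot x+v_k$ with $\|v_k\|_{1/2,\alpha}\leq C$. Along a subsequence, $v_k$ converges locally uniformly to a nonaffine function $v=O(|x|^{1+\alpha})$. We may also assume that either $a_k\to a$, or $|a_k|\to\infty$ and $a_k/|a_k|\to e$.

For large $k$, the number $\beta_k=s_kp-(1+\alpha)(p-1)$ is bounded below by a positive constant. So $u_k\in L^{p-1}_{s_kp}(\R^d)$, and $(-\Delta_p)^{s_k}u_k$ is a constant $c_k$. The rescalings \eqref{eq:blowdown} of $u_k$ have source $c_kR^{\beta_k}$. Testing with a fixed bump shows that this stays bounded as $R\to\infty$. Hence $c_k=0$.

Let $\varphi\in C^2$ touch $v$ strictly from above at $x_0$. If $a_k\to a$, assume also that $a+\nabla\varphi(x_0)\neq0$. Fix a small $\varrho>0$. Up to a constant, $a_k\cdot x+\varphi$ touches $u_k$ from above at points $x_k\to x_0$. Its gradient $b_k$ at $x_k$ stays away from zero, and $b_k/|b_k|$ tends to a unit vector $\widehat b$.

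We apply \eqref{eq:visc}, and subtract the odd function $J_p(b_k\cdot h)$ in both integrals. By \eqref{eq:J} and the lower bound on $\beta_k$, the integral over $|h|>\varrho$ is at most $C_\varrho|b_k|^{p-2}$ in absolute value. For $|h|<\varrho$ the integrand is
\[
\frac{p-1}2|b_k\cdot h|^{p-2}\,h^TD^2\varphi(x_k)h+|b_k|^{p-2}\,o(|h|^p),
\]
uniformly in $k$. Multiply by $p(1-s_k)|b_k|^{2-p}$, let $k\to\infty$, and then let $\varrho\to0$. We get
\[
\int_{S^{d-1}}|\widehat b\cdot\xi|^{p-2}\,\xi^TD^2\varphi(x_0)\xi\dd\xi\geq0 .
\]
The left side is a positive multiple of $\Delta\varphi(x_0)+(p-2)\,\widehat b^{\,T}D^2\varphi(x_0)\widehat b$. The same argument applies to test functions touching from below.

If $a_k\to a$, then $a\cdot x+v$ is $p$-harmonic in the viscosity sense, and hence in the weak sense \cite{JLM}. It is affine by hypothesis. If $|a_k|\to\infty$, then $\Delta v+(p-2)\partial_{ee}v=0$, and $v$ is affine because its growth is subquadratic. In both cases we have a contradiction.
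\end{proof}

\section{Optimality and the \texorpdfstring{$C^{sp'}$}{Csp'}-conjecture}

For $p\geq2$, the power functions in \cite[Remark 1.3]{GJ} show that $\alpha\leq\eta$ is necessary. For $p<2$ the obstruction appears at points where the gradient does not vanish.

\begin{lemma}\label{l:example}
Let $1<p<2$ and $\gamma<p-1$. Let $\max\{1,1+\eta\}<\beta<2$ with $\beta\neq\sigma$. There is a bounded Lipschitz weak solution of \eqref{eq:main}, with $f\in X$, which is not $C^{1,\alpha}$ near the origin for any $\alpha>\beta-1$.
\end{lemma}

\begin{proof}
Here $1+\eta=\sigma+\gamma$. We prescribe $u$ in $B_3$ and extend it to a bounded Lipschitz function. By \eqref{eq:J}, the part $|h|>1$ of the operator belongs to $C^{0,p-1}(B_2)\subset X$. It remains to study the part $|h|<1$, which we call $f_1$.

If $X=L^q$, take $u=x_1+|x|^\beta/20$ in $B_3$. There $1/2\leq|\nabla u|\leq3/2$, and
\[
|\delta_hu(x)-\nabla u(x)\cdot h|\leq C\min\{|h|^\beta,|x|^{\beta-2}|h|^2\}.
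\]
Subtracting $J_p(\nabla u(x)\cdot h)$ and using \eqref{eq:J}, we get
\[
|f_1(x)|\leq C\int_0^1\min\{r^\beta,|x|^{\beta-2}r^2\}\,r^{-1-\sigma}\dd r\leq C\big(1+|x|^{\beta-\sigma}\big).
\]
This is in $L^q(B_2)$, since $\beta-\sigma>-d/q$. The same bound holds for the truncated principal values, so the equation holds weakly.

If $X=C^{0,\gamma}$, take $u=F(x_1)$ in $B_3$, where $F(t)=t+|t|^\beta/20$. Let $Q(\tau,t)=(F(\tau+t)-F(\tau))/t$, which lies in $[1/2,3/2]$. Integrating out the other variables gives
\[
f_1(x)=\int_0^1E(x_1,t)\,k(t)\dd t,\qquad E(\tau,t)=Q(\tau,-t)^{p-1}-Q(\tau,t)^{p-1},
\]
with $0\leq k(t)\leq Ct^{-\sigma}$. We have $|E|\leq Ct^{\beta-1}$ and $|\partial_\tau E|\leq Ct^{\beta-2}$. Therefore
\[
|E(\tau,t)-E(\tau',t)|\leq C|\tau-\tau'|^\gamma\,t^{\beta-1-\gamma}.
\]
Since $\beta>\sigma+\gamma$, the integral converges absolutely and $f_1\in C^{0,\gamma}(B_2)$.
\end{proof}

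If $\eta\leq0$, then $\gamma\leq1-\sigma<p-1$, and we may let $\beta\downarrow1$. So the range $p<(1+\gamma)/(1-s)$ in Theorem~\ref{t:main} is optimal for $p<2$ as well.

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
The assumption $\eta<\bar\alpha$ implies $\gamma<\gamma_p$ and $\eta<1$. We have $\alpha\leq\eta$, by \cite[Remark 1.3]{GJ} if $p\geq2$ and by Lemma~\ref{l:example} if $p<2$. In particular $\alpha<\bar\alpha$, so Lemma~\ref{l:converse} gives $\alpha\leq\alpha_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conjecture}]
Take $X=L^\infty$. For $p<1/(1-s)$ we have $1+\eta=\min\{sp/(p-1),\sigma\}$, and the minimum is $sp/(p-1)$ when $p\geq2$. Solutions are locally bounded \cite{BLS,GL}, so Theorem~\ref{t:main} applies on small balls. Part (a) now follows from Theorem~\ref{t:liouville}(iii).

For (b), let $\mathcal O=\{(s,p):1<p<2/(1-s),\ \eta<\alpha_*\}$. This set is open by Theorem~\ref{t:liouville}(i). It contains the curve $p=1/(1-s)$, on which $\eta=0$. It contains the line $p=2$, on which $\eta=2s-1<\min\{1,2s\}$. If $2\leq p<1/(1-s)$ and $s<s_0$, with $s_0$ close to $1/2$, then $(s,p)$ is close to $(1/2,2)\in\mathcal O$.

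For (c), note that $0<\sigma-1<(\sigma-1)/(p-1)=sp/(p-1)-1$. Apply Lemma~\ref{l:example} with $\beta$ slightly larger than $\sigma$.
\end{proof}

\begin{remark}\label{r:alpha0}
Let $p\geq2$. By \cite[Lemma 5.1]{GJ}, a function $v$ for which $\dps v$ is constant in $B_2$ satisfies
\[
\|v\|_{C^{1,\alpha_0}(B_1)}\leq C\big(\|v\|_{L^\infty(B_2)}+\Tail_{p-1,sp+1}(v;2)\big).
\]
We claim that $\alpha_*\geq\min\{\alpha_0,\bar\alpha\}$. Let $u$ be an entire solution with $\|u\|_{1,\alpha}<\infty$, where $\alpha<\min\{\alpha_0,\bar\alpha\}$. Since $\alpha(p-1)<\sigma$, the tails $\Tail_{p-1,sp+1}(u_R;2)$ are bounded for $R\geq1$. Argue as in Lemma~\ref{l:local}, splitting at $|h|=L$ instead of $|h|=1$. This shows that the oscillation of $\dps(u_R\mathbf 1_{B_L})$ in $B_3$ is $O(L^{\alpha(p-1)-\sigma})$.

The comparison estimate \cite[Lemma 3.1]{GJ} bounds the difference of two solutions with the same exterior values by $C\|f-g\|_{L^\infty}^{1/(p-1)}$, where $f,g$ are their sources. So $u_R$ is a uniform limit in $B_2$ of solutions with constant source and exterior values $u_R\mathbf 1_{B_L}$. Hence $u_R$ is bounded in $C^{1,\alpha_0}(B_1)$, and $u$ is affine as in Lemma~\ref{l:converse}.
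\end{remark}

\end{document}
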